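\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath}

\title{The codegree covering threshold of the complete $3$-graph on five vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\nib}[1]{\noindent {\bf #1}}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\def\qed{\hfill $\Box$}

\begin{document}
\maketitle

\begin{abstract}
We show that if every pair of vertices in a $3$-graph on $n$ vertices lies in more than
$4(n-1)/5$ edges, then every vertex lies in a complete $3$-graph on five vertices. This is
best possible up to an additive constant, and so determines the covering threshold for the
first clique left open by Falgas-Ravry and Zhao. The extremal construction comes from the
ternary tetracode. It also shows that the codegree threshold for a perfect $K^3_5$-tiling is
at least $5n/6-O(1)$.
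\end{abstract}

\section{Introduction}

In a graph, minimum degree above $(1-\frac{1}{t-1})n$ forces a clique of size $t$, and for
the same simple reason it forces one through every vertex. For hypergraphs these are two
different problems. Write $K^3_t$ for the complete $3$-graph on $t$ vertices. The minimum
codegree $\delta_2(H)$ of a $3$-graph $H$ is the largest $d$ such that every pair of vertices
lies in at least $d$ edges. The codegree needed to force a single $K^3_t$ is not known even
asymptotically for any $t \ge 4$. For the tetrahedron, Czygrinow and Nagle \cite{CN}
conjectured that it is about $n/2$. At the other extreme we may ask for a perfect
$K^3_t$-tiling, that is, a partition of the vertex set into copies of $K^3_t$. For $t=4$ the
threshold is about $3n/4$, by work of Pikhurko \cite{P}, Lo and Markstr\"om \cite{LM}, and
Keevash and Mycroft \cite{KM}.

Falgas-Ravry and Zhao \cite{FZ} studied the problem that lies between these two. Let
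$c_2(n,F)$ be the largest minimum codegree of a $3$-graph on $n$ vertices in which some vertex
belongs to no copy of $F$. They proved that $c_2(n,K^3_4)=\lfloor (2n-5)/3 \rfloor$ for large
$n$. They also found the asymptotics for $K^3_4$ and $K^3_5$ with one edge removed, and these
two results were made exact by Yu, Hou, Ma and Liu \cite{YHML}. For larger cliques they gave
bounds and left the problem open.

For $K^3_5$ the best bounds that we know of are $3n/4-O(1)$ and $5n/6+O(1)$. The upper bound
comes from greedy extension, as the last vertex has to form an edge with six pairs. For the
lower bound one takes a vertex whose link is a balanced complete $4$-partite graph, and
includes all triples of other vertices except those that are transversal to the first three
parts. For the tetrahedron the analogues of these two bounds agree. Our main result shows that
for $K^3_5$ neither is correct.

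\begin{theo} \label{cover}
For every $n \ge 5$ we have $4n/5-5 < c_2(n,K^3_5) \le 4(n-1)/5$. If $n \equiv 1$ mod $15$
then $c_2(n,K^3_5) \ge 4(n-1)/5-1$.
\end{theo}

The construction has a consequence for tilings. Lo and Markstr\"om \cite{LM} proved that
minimum codegree $(6/7+o(1))n$ forces a perfect $K^3_5$-tiling when $5$ divides $n$. The best
lower bound that we know of is $4n/5-O(1)$, which one gets by combining the $4$-partite example
above with a parity obstruction. We do not determine this threshold, but we close more than
half of the gap.

\begin{theo} \label{tile}
For every multiple $n$ of $5$ there is a $3$-graph $H$ on $n$ vertices with
$\delta_2(H) \ge 5n/6-5$ that has no perfect $K^3_5$-tiling.
\end{theo}

The upper bound in Theorem \ref{cover} rests on a discontinuity. Above density $4/5$ the link
of an uncovered vertex must contain a $6$-clique, whereas the link in our construction is
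$5$-partite. We choose a $6$-clique that spans as few non-edges of $H$ as possible. Any other
vertex is then constrained in two ways: it cannot complete a $K^3_5$, and it cannot be swapped
into the clique so as to remove non-edges. A weighted average shows that these constraints
require more non-edges than the codegree condition allows. Weighted counting over a small
configuration is a standard tool for degree problems. Using it to rule out configurations in
succession, each with the help of the earlier ones, resembles the method of excluded motifs of
Kielak, Kr\'al', Lamaison, Liu, Shu and Wu \cite{KKLLSW}. Our proof is elementary and uses no
computer calculation.

The next section gives the construction and proves both lower bounds. Section 3 sets up the
averaging argument, and section 4 uses it to complete the proof of Theorem \ref{cover}. We
discuss some remaining questions in the last section.

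\medskip

\nib{Notation.} We identify graphs and $3$-graphs with their edge sets, and write $uv$ and
$uvw$ for pairs and triples. A triple of vertices of $H$ is {\em present} if it is an edge and
{\em missing} otherwise. We let $D(H)=n-2-\delta_2(H)$, which is the largest number of missing
triples that contain a given pair. For a graph $L$ and a vertex $k$, we write $L-k$ for the
set of pairs of $L$ that avoid $k$.

\section{The construction}

We want the link of the uncovered vertex to be complete $5$-partite. Each transversal $4$-set
must then contain a missing triple, and the difficulty is to spread these triples evenly over
the pairs. We deal with four of the parts using the following linear forms over
$\mathbb{F}_3$, which up to sign are the non-zero words of the tetracode:
\begin{align*}
\ell_{123} &= z_1+z_2+z_3, &
\ell_{124} &= z_1-z_2+z_4, \\
\ell_{134} &= \ell_{123}+\ell_{124} = -z_1+z_3+z_4, &
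\ell_{234} &= \ell_{123}-\ell_{124} = -z_2+z_3-z_4.
\end{align*}
Each $\ell_{ijk}$ involves exactly the variables $z_i,z_j,z_k$. At every point of
$\mathbb{F}_3^4$ one of the four forms vanishes, because any two non-zero elements of
$\mathbb{F}_3$ have sum or difference zero.

\medskip

\nib{Construction.} Let $1 \le a \le 3m$. Take disjoint sets $A,V_1,\ldots,V_5$ with $|A|=a$
and $|V_i|=3m$. Label the vertices of each $V_i$ by elements of $\mathbb{F}_3$, using each
label $m$ times. Let $P_0,P_1,P_2$ be the three perfect matchings on $\{1,2,3,4\}$. The
$3$-graph $G(m,a)$ contains all triples except the following:
\begin{itemize}
\item[(i)] triples inside $A$;
\item[(ii)] triples with one vertex in $A$ and two vertices in the same $V_i$;
\item[(iii)] triples transversal to $V_i,V_j,V_k$, where $i<j<k \le 4$, whose labels satisfy
$\ell_{ijk}=0$;
\item[(iv)] triples consisting of a vertex of $V_5$ with label $s$, a vertex of $V_i$ and a
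vertex of $V_j$, where $ij \in P_s$.
\end{itemize}

\begin{lemma} \label{construct}
We have $D(G(m,a)) \le 3m$, and every copy of $K^3_5$ in $G(m,a)$ has either no vertices or
exactly two vertices in $A$.
\end{lemma}

\nib{Proof.} A pair inside $A$ lies in $a-2$ missing triples, a pair inside some $V_i$ lies in
$a$, and a pair between $A$ and some $V_i$ lies in $3m-1$. A pair between $V_5$ and another
$V_i$ lies in $3m$ missing triples, all of type (iv). Finally, take a pair between $V_i$ and
$V_j$, where $i<j \le 4$. In each of the other three sets $V_k$ exactly one label completes it
to a missing triple, so it too lies in $3m$ missing triples.

By (i), a copy of $K^3_5$ has at most two vertices in $A$. Suppose it has exactly one. By
(ii), its other four vertices lie in distinct sets $V_i$. If these are $V_1,\ldots,V_4$ then
one of the four forms vanishes on their labels, giving a missing triple of type (iii).
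Otherwise one of the vertices lies in $V_5$. Every $3$-subset of $\{1,2,3,4\}$ contains a pair
from each $P_s$, so there is a missing triple of type (iv). Either way we have a
contradiction. \qed

\medskip

Deleting vertices does not increase $D$, so both lower bounds follow.

\medskip

\nib{Proof of the lower bounds in Theorem \ref{cover}.} Take $a=1$ and
$m=\lceil (n-1)/15 \rceil$, and delete vertices outside $A$ until $n$ remain. The vertex of
$A$ lies in no $K^3_5$. The minimum codegree is at least $n-2-3m \ge (4n-23)/5$, and
$n-2-3m=4(n-1)/5-1$ when $n \equiv 1$ mod $15$. \qed

\medskip

\nib{Proof of Theorem \ref{tile}.} We use a parity obstruction, as in \cite{P,LM}. Take
$m=\lceil (n+1)/18 \rceil$ and let $a$ be whichever of $3m-1$ and $3m$ is odd. Then $G(m,a)$
has at least $n$ vertices, and $a \le n$, so we can delete vertices outside $A$ until $n$
remain. The minimum codegree is at least $n-2-3m \ge 5n/6-5$. Every $K^3_5$ meets $A$ in an
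even number of vertices and $|A|$ is odd, so there is no perfect tiling. \qed

\section{Weighted cliques}

In this section and the next we suppose, for a contradiction, that $H$ is a $3$-graph on $n$
vertices with $\delta_2(H)>4(n-1)/5$, and that the vertex $x$ lies in no $K^3_5$. With
$D=D(H)$ and $V=V(H) \sm \{x\}$, the codegree condition reads
\begin{equation} \label{big}
|V| > 5(D+1).
\end{equation}
From now on a {\em clique} means a set $K \sub V$ such that $xij$ is present for all distinct
$i,j \in K$. Since $x$ is uncovered, every $4$-clique contains a missing triple.

\subsection{Averaging}

Given a clique $K$ and a vertex $v \in V$, define
\[ M(v)=\{i \in K: v=i \mbox{ or } xiv \mbox{ is missing}\}, \]
and let $L(v)$ be the graph on $K \sm M(v)$ whose edges are the pairs $ij$ such that $ijv$ is
missing. Then $v \notin K \sm M(v)$, and adding $v$ to $K \sm M(v)$ gives a clique. Say that a
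graph {\em blocks} a clique $Q$ if it contains a pair from every present triple of $Q$. As
every $4$-clique contains a missing triple, $L(v)$ blocks every subset of $K \sm M(v)$.

A {\em weighting} of $K$ gives non-negative weights $y_i$ to its vertices and $w_{ij}$ to its
pairs. We write $w(L)$ for the total weight of the pairs in a graph $L$. The {\em cost} of $v$
is $\sum_{i \in M(v)} y_i + w(L(v))$. For $B>0$, call the weighting a {\em $B$-certificate} if
the sum of all its weights is at most $5B$ and every $v \in V$ has cost at least $B$.

\begin{lemma} \label{avg}
No clique has a $B$-certificate.
\end{lemma}

\nib{Proof.} Each vertex of $K$ lies in $M(v)$ for at most $D+1$ vertices $v$, and each pair
lies in $L(v)$ for at most $D$. Summing the costs would give $B|V| \le 5B(D+1)$, contrary to
(\ref{big}). \qed

\subsection{Cliques on four and five vertices}

\begin{lemma} \label{four}
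Suppose $L$ is a graph on a $4$-clique $Q$ that blocks $Q$, and $Q$ has $t$ missing triples.
If $t \le 3$ then $|L| \ge 1$. If $t=1$ then $|L| \ge 2$. If $t=2$ and the missing triples are
$pqr$ and $pqs$, then $rs \in L$ or $|L| \ge 2$.
\end{lemma}

\nib{Proof.} There are $4-t$ present triples, and each pair lies in exactly two triples of
$Q$. In the last case the present triples are $prs$ and $qrs$, whose only common pair is
$rs$. \qed

\medskip

In a $5$-clique, the complements of the missing triples are pairs that cover all five
vertices. So there are at least three missing triples. If there are exactly three we call the
clique {\em sparse}. The three complements then form a path with two edges and a disjoint
edge, so the vertices can be named so that the missing triples are
\[ pqr, \qquad pqs, \qquad rsu. \]
The $4$-set $pqrs$ contains two missing triples and the other four $4$-sets contain one each.
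We call $pq$ and $rs$ the {\em special} pairs of the sparse clique.

\begin{lemma} \label{five}
Let $Q$ be a sparse clique, named as above, and let $Q \cup \{v\}$ be a $6$-clique. Let $L$ be
the set of pairs in $Q$ that form a missing triple with $v$.
\begin{itemize}
\item[(a)] If $|L| \le 3$ then $rs \in L$.
\item[(b)] If $|L|=4$ and some pair lies in at least three missing triples of $Q \cup \{v\}$,
then $L$ contains a special pair.
\end{itemize}
\end{lemma}

\nib{Proof.} (a) Suppose $rs \notin L$. To block $prs$ and $qrs$ we need one of $pr,ps$ and
one of $qr,qs$. These two pairs leave unblocked the triple $upq$, one of $upr,ups$, and one of
$uqr,uqs$. No pair lies in all three, so $|L| \ge 4$.

(b) Suppose $pq \notin L$. The only pair that lies in two missing triples of $Q$ is $pq$, so
the pair in the hypothesis is $vz$ for some $z \in Q$. Then $z$ has degree at least $3$ in
$L$, so $Q \sm \{z\}$ is blocked by at most one pair. By Lemma \ref{four} we must have $z=u$
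and $rs \in L$. \qed

\subsection{Optimal cliques on six vertices}

By (\ref{big}) we can build a $6$-clique greedily. Let $f$ be the smallest number of missing
triples in a $6$-clique, and call a $6$-clique {\em optimal} if it has exactly $f$.

For an optimal clique $K$, let the {\em degree} $d_k$ be the number of its missing triples
that contain $k$. Let $c_{ij}$ be the number that contain both $i$ and $j$, and let $t_{ij}$
be the number that contain neither. Then $1 \le t_{ij} \le 4$ and
\begin{equation} \label{count}
f=d_i+d_j-c_{ij}+t_{ij}, \qquad \sum_k d_k=3f, \qquad d_k \le f-3,
\end{equation}
where $d_k=f-3$ exactly when $K \sm \{k\}$ is sparse. In particular $f \ge 6$. The description
of sparse cliques gives the following fact.
\begin{itemize}
\item[$(*)$] If $d_a=f-3$ then $t_{aj} \le 2$ for all $j \ne a$. If $d_a=d_b=f-3$ and
$t_{ab}=2$, then the other vertices can be named so that the missing triples not containing
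the pair $ab$ are exactly $pqr$, $pqs$, $rsa$ and $rsb$.
\end{itemize}

\begin{lemma} \label{swap}
Let $K$ be optimal and $v \in V$. If $M(v) \sub \{k\}$ then $|L(v)-k| \ge d_k$, and if
equality holds then $(K \sm \{k\}) \cup \{v\}$ is optimal. If $M(v)=\emptyset$ then
$|L(v)| \ge 3f/4$.
\end{lemma}

\nib{Proof.} The $6$-clique $(K \sm \{k\}) \cup \{v\}$ has $f-d_k+|L(v)-k|$ missing triples,
which gives the first statement. For the second, sum over $k$ and note that each pair avoids
four vertices of $K$. \qed

\section{The upper bound}

We will find a certificate whatever the value of $f$, in contradiction to Lemma \ref{avg}. To
check a certificate we consider a vertex $v$, write $M=M(v)$ and $L=L(v)$, and divide into
cases according to $|M|$. When $|M| \ge 3$ the vertex weights will suffice. When $|M|=2$ we
use Lemma \ref{four}, and when $|M| \le 1$ we use Lemma \ref{swap}. Throughout, pairs have
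weight $1$ unless we say otherwise.

\subsection{Six missing triples}

\begin{lemma} \label{six}
$f \ne 6$.
\end{lemma}

\nib{Proof.} Suppose $f=6$ and let $K$ be optimal. By (\ref{count}), every degree is $3$,
every $5$-subset is sparse, and $c_{ij}=t_{ij}$ for all pairs. So for each $k$ there is
exactly one $j$ with $c_{kj}=t_{kj}=2$, and these pairs form a perfect matching. If we name
the vertices of $K \sm \{k\}$ as in section 3.2, then $ku$ and $pq$ belong to this matching,
and hence so does $rs$.

Give weight $2$ to every vertex and to the three matching pairs. The total is $12+18=30$, and
we claim that this is a $6$-certificate. If $|M| \ge 3$ the cost is at least $6$. If $|M|=2$
then $w(L) \ge 2$ by Lemma \ref{four}, since in the case of two missing triples the pair $rs$
has weight $2$. If $M \sub \{k\}$ then $|L-k| \ge 3$, and Lemma \ref{five}(a) gives
$w(L-k) \ge 4$. This deals with $|M|=1$. If $M=\emptyset$ then summing over $k$ gives
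$4w(L) \ge 24$. \qed

\subsection{Seven missing triples}

When $f=7$ the obvious weighting works for all but two configurations. We say that a
$6$-clique $\{a,b,p,q,r,s\}$ has type I or type II if its missing triples are as follows.
\begin{align*}
\mbox{Type I:} & \quad pqr,\ pqs,\ rsa,\ rsb,\ abp,\ abq,\ abr. \\
\mbox{Type II:} & \quad pqr,\ pqs,\ rsa,\ rsb,\ abp,\ abr,\ abs.
\end{align*}

\begin{lemma} \label{types}
If $f=7$ then every optimal clique has type I or type II.
\end{lemma}

\nib{Proof.} Let $K$ be optimal and set $y_k=6-d_k \ge 2$. The total weight is $15+15=30$. The
cost is at least $6$ when $|M| \ge 3$, and also when $|M| \le 1$ by Lemma \ref{swap}. As this
is not a $6$-certificate, some vertex with $M=\{a,b\}$ has cost at most $5$. Then
$d_a+d_b \ge 7$, so one of these degrees is $4$ and $t_{ab} \le 2$ by $(*)$. Lemma \ref{four}
now forces $d_a=d_b=4$ and $t_{ab}=2$. So $(*)$ describes four of the missing triples, and the
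other three contain $ab$. Up to the symmetries $p \leftrightarrow q$ and
$r \leftrightarrow s$, the triple on $ab$ that is present is $abs$ or $abq$. \qed

\medskip

Both types have a pair that lies in three missing triples. So when $f=7$, Lemmas \ref{swap}
and \ref{five}(b) give the following for every optimal clique $K$.
\begin{itemize}
\item[$(\dagger)$] If $d_k=4$ and $M \sub \{k\}$, then either $|L-k| \ge 5$, or $|L-k|=4$ and
$L-k$ contains a special pair of $K \sm \{k\}$.
\end{itemize}

\begin{lemma} \label{typeI}
If $f=7$ then no optimal clique has type I.
\end{lemma}

\nib{Proof.} Suppose $K$ has type I. The vertices $a,b,r$ have degree $4$ and the others have
degree $3$. Set
\[ y_r=2, \qquad y_a=y_b=y_p=y_q=3, \qquad y_s=4, \qquad w_{ab}=w_{pq}=2. \]
The total weight is $18+17=35$, and we claim that this is a $7$-certificate.

The case $|M| \ge 3$ is clear. Suppose $M=\{i,j\}$. We have $t_{ij} \le 3$ for all pairs, so
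$|L| \ge 1$, which is enough if $y_i+y_j \ge 6$. Otherwise $M$ is one of $ra,rb,rp,rq$. Then
$y_i+y_j=5$ and $t_{ij}=1$, so $|L| \ge 2$.

Next we show that
\begin{equation} \label{twinI}
w(L-k) \ge 7-y_k \quad \mbox{whenever } M \sub \{k\}.
\end{equation}
For $k=a,b,s$ this is Lemma \ref{swap}. For $k=r$ it follows from $(\dagger)$, as the special
pairs of $K \sm \{r\}$ are $ab$ and $pq$. By symmetry it remains to consider $k=p$. If
(\ref{twinI}) fails then $|L-p|=3$ and $ab \notin L$. The present triples of $K \sm \{p\}$ are
\[ abs,\ aqr,\ aqs,\ bqr,\ bqs,\ qrs. \]
Using the symmetry $a \leftrightarrow b$, we may assume that $as \in L$. The other two pairs
block $aqr$, $bqr$, $bqs$ and $qrs$. The last three of these have no common pair, so the pair
that blocks $aqr$ is $qr$. Hence $L-p$ consists of $as$, $qr$ and one of $bq,bs,qs$. This graph
has maximum degree at most $2$, and it avoids the pairs $ab,rs,ar,br$, which are the only ones
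that lie in two missing triples of $K \sm \{p\}$. So $(K \sm \{p\}) \cup \{v\}$ is an optimal
clique in which no pair lies in three missing triples. This contradicts Lemma \ref{types}, and
proves (\ref{twinI}).

Finally, suppose $M=\emptyset$ and $w(L) \le 6$. By Lemma \ref{swap}, $L$ consists of six
pairs of weight $1$. The right-hand sides of (\ref{twinI}) sum to $24$, so equality holds for
every $k$. Thus $r$ has degree $1$ in $L$, $s$ has degree $3$, and the other vertices have
degree $2$. As $pq \notin L$, applying $(\dagger)$ with $k=a$ gives $rs \in L$, and this is
the only pair at $r$. The present triples $apr,aqr,bpr,bqr$ then force $ap,aq,bp,bq \in L$.
Every vertex other than $s$ has now reached its degree, so $s$ has degree $1$, a
contradiction. \qed

\begin{lemma} \label{seven}
$f \ne 7$.
\end{lemma}

\nib{Proof.} Suppose $f=7$. By the last two lemmas we can take an optimal clique $K$ of type
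II. The vertices $a,b,r,s$ have degree $4$, while $d_p=3$ and $d_q=2$. Set
\[ y_a=y_b=y_r=y_s=3, \qquad y_q=4, \qquad y_p=5, \qquad w_{ab}=w_{rs}=w_{pr}=w_{ps}=2, \]
and call the four pairs of weight $2$ {\em heavy}. The total weight is $21+19=40$, and we
claim that this is an $8$-certificate. Note that $prs$ is present and that all its pairs are
heavy.

If $|M| \ge 3$, or if $|M|=2$ and $p \in M$, then the vertex weights suffice. If $M=\{q,z\}$
with $z \ne p$ then $t_{qz} \le 2$, so the cost is at least $7+1$. If $M=\{i,j\}$ lies in
$\{a,b,r,s\}$ then we need $w(L) \ge 2$. This follows from Lemma \ref{four}, since $t_{ij}=1$
unless $M=\{a,b\}$, in which case $L$ has two pairs or contains the heavy pair $rs$.

Now let $M=\{k\}$. For $k=p$, Lemma \ref{swap} gives cost at least $5+3$. For $k=a$ or $k=b$
the graph $L$ has at least four pairs, one of which blocks $prs$, so $w(L) \ge 5$. For $k=r$
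the special pairs of $K \sm \{r\}$ are $ab$ and $ps$, so $w(L) \ge 5$ by $(\dagger)$. The case
$k=s$ is symmetric. For $k=q$ we need $w(L) \ge 4$. This is clear if $L$ contains both $pr$
and $ps$, so we may assume that $ps \notin L$. Then the present triples $prs$, $aps$ and $bps$
are blocked by three different pairs, the first of which is heavy.

Finally, suppose $M=\emptyset$ and $w(L) \le 7$. Then $L$ has exactly six pairs, and its only
heavy pair $h$ is the one that blocks $prs$. By symmetry we may assume that $h$ is $pr$ or
$rs$. Now $L-r$ has no heavy pair, so it has five pairs by $(\dagger)$, and $h$ is the only
pair at $r$. The present triples $aqr$ and $bqr$ force $aq,bq \in L$.

Suppose $h=pr$. Then $qrs$ forces $qs \in L$. The triples $aps$ and $bps$ force one of $ap,as$
and one of $bp,bs$. This accounts for all six pairs. So $L-a$ has four pairs and contains
neither $pq$ nor $rs$, contrary to $(\dagger)$.

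Suppose instead that $h=rs$. Then $h$ is also the only pair at $s$, by the same argument as for
$r$. The triples $apr$ and $bpr$ force $ap,bp \in L$, and the sixth pair can only be $pq$. The
missing triples of $(K \sm \{a\}) \cup \{v\}$ are therefore
\[ rsv,\ rsb,\ vbp,\ vbq,\ pqr,\ pqs,\ pqv. \]
This is an optimal clique of type I, contrary to Lemma \ref{typeI}. \qed

\subsection{Eight or more missing triples}

We now know that $f \ge 8$. From here on all pairs have weight $1$. First we improve the last
bound of Lemma \ref{swap} in the one case where it is too weak.

\begin{lemma} \label{outside}
If $K$ is optimal and $M(v)=\emptyset$ then $|L(v)| \ge 7$.
\end{lemma}

\nib{Proof.} Otherwise $f=8$ and $|L(v)|=6$, so $K'=K \cup \{v\}$ is a $7$-clique with $14$
missing triples. Each $6$-subset has at least $8$, so each vertex lies in at most $6$ of them,
and hence in exactly $6$. For the rest of this proof, $c_{ij}$, $M$ and $L$ refer to $K'$.
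Thus $\sum_{j \ne i} c_{ij}=12$ for each $i$, and $K' \sm \{i,j\}$ has $2+c_{ij}$ missing
triples.

If $u \in V$ has $M(u) \sub \{i,j\}$, then $(K' \sm \{i,j\}) \cup \{u\}$ is a $6$-clique. So
$L(u)$ has at least $6-c_{ij}$ pairs inside $K' \sm \{i,j\}$. When $M(u)=\{i\}$, summing over
$j$ gives $4|L(u)| \ge 24$. When $M(u)=\emptyset$, summing over all $21$ pairs gives
$10|L(u)| \ge 84$, so $|L(u)| \ge 9$.

Give every vertex of $K'$ weight $3$. Then, for each pair with $c_{ij} \ge 4$, add $c_{ij}-3$
to the weight of one of its two vertices. By the previous paragraph every cost is at least
$9$. So we have a $9$-certificate provided that the added weight is at most $3$.

The pairs with $c_{ij} \ge 4$ are disjoint, as a common vertex would lie in at least $7$
missing triples. Name the vertices $1,\ldots,7$. If the added weight exceeds $3$, then we may
assume that $c_{12},c_{34},c_{56} \ge 4$ or that $c_{12}=c_{34}=5$. In the first case at least
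$12$ missing triples contain one of these three pairs. None of them lies in any of the eight
$4$-sets formed by $7$ and one vertex from each pair. A triple lies in at most two of these
$4$-sets, so there are at least $16$ missing triples in all, which is too many. In the second
case the vertices $1$ and $3$ each lie in $6$ missing triples that contain $12$ or $34$, and
so in no others. Then $\{1,3,5,6\}$ has no missing triple, which is impossible. \qed

\medskip

\nib{Proof of the upper bound in Theorem \ref{cover}.} Let $K$ be optimal. By Lemmas
\ref{four}, \ref{swap} and \ref{outside}, the vertex weights $y_k$ give a $7$-certificate as
long as
\begin{itemize}
\item[(C1)] $\sum_k y_k \le 20$;
\item[(C2)] $y_k \ge \max\{5/2,\ 7-d_k\}$ for every $k$;
\item[(C3)] $y_i+y_j \ge 6$ when $t_{ij}$ is $2$ or $3$, and $y_i+y_j \ge 7$ when $t_{ij}=4$.
\end{itemize}
Let $\Delta=\sum_k \max\{4-d_k,0\}$. We consider four cases.

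\medskip

\nib{Case 1: some vertex $a$ has degree at most $1$.} We set $y_a=7-d_a$, so that (C3) will
hold for all pairs that contain $a$. For any other pair, $t_{ij}$ counts the missing triples
in a $4$-set that contains $a$.

If $d_a=0$ then every triple avoiding $a$ is missing. So the other vertices have degree $6$,
and each $4$-set containing $a$ has just one missing triple. We give these vertices weight
$5/2$.

Now let $abc$ be the only missing triple at $a$, and let $T=K \sm \{a,b,c\}$. Every triple
that avoids $a$ and does not contain $bc$ is missing. So $d_b,d_c \ge 4$, and the vertices of
$T$ have degree at least $5$. A $4$-set containing $a$ has one missing triple, unless it is
$abcz$ with $bcz$ missing, when it has two. If there is no such $z \in T$, we give $b$ and $c$
weight $3$ and the vertices of $T$ weight $5/2$. If there is one, then $d_b,d_c \ge 5$, and we
give $b$ and $c$ weight $5/2$ and the vertices of $T$ weight $3$. In each case (C1)--(C3)
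hold.

\medskip

In the next two cases we start from $y_k=\max\{7-d_k,3\}$. These weights have sum $18+\Delta$
and satisfy (C2). They satisfy (C3) except at pairs with $t_{ij}=4$ and $d_i,d_j \ge 4$. Call
such pairs {\em short}; each needs one more unit of weight.

\medskip

\nib{Case 2: all degrees are at least $2$, and $\Delta$ is $1$ or $2$.} We are done if there
is no short pair, so let $ij$ be one. Any vertex $a$ of degree at most $3$ lies in
$K \sm \{i,j\}$, all of whose triples are missing. So $d_a=3$, and the missing triples at $a$
are exactly those inside $K \sm \{i,j\}$. This shows that $ij$ is the only short pair. If there
were two such vertices $a$ and $b$, then $abij$ would have no missing triple. Hence
$\Delta=1$, and we can add $1$ to $y_i$.

\medskip

\nib{Case 3: $\Delta=0$.} If $f \ge 10$ we give every vertex weight $4$ instead. The total
weight is $39$, and this is an $8$-certificate by Lemma \ref{swap}.

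Suppose $f \le 9$. We claim that any two short pairs intersect. Indeed, name the vertices
$1,\ldots,6$ and suppose that $12$ and $34$ are short. The eight triples inside $3456$ and
$1256$ are missing. By (\ref{count}) we have $c_{12} \ge 12-f \ge 3$, so $123$ or $124$ is
missing. Similarly $134$ or $234$ is missing, which gives $f \ge 10$. So the short pairs form
a star or a triangle. We add $1$ to the weight of the centre of the star, or $1/2$ to the
weight of each vertex of the triangle.

\medskip

\nib{Case 4: all degrees are at least $2$, and $\Delta \ge 3$.} Then there are two vertices
with $d_i+d_j \le 5$, or three vertices of degree $3$. We first show that $f=8$.

If $c_{ij}=0$, then the six $4$-sets containing $ij$ have six different missing triples that
meet $\{i,j\}$, so $d_i+d_j \ge 6$. Hence, by (\ref{count}),
\begin{equation} \label{low}
d_i+d_j \le 5 \quad \mbox{implies} \quad f \le d_i+d_j+3 \le 8.
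\end{equation}
Suppose instead that $T$ is a set of three vertices of degree $3$. Consider the three $4$-sets
that contain $T$. Either $T$ is missing, or there are three missing triples that each have two
vertices in $T$. So at most $9-2$ missing triples meet $T$, and again $f \le 8$.

Thus $f=8$. The degrees are at most $5$ and have mean $4$, so exactly $\Delta$ of them are
equal to $5$. There cannot be four of these, by (\ref{low}), so there are three. The other
three degrees are at least $2$ and have sum $9$, so at most one of them is $4$. Give weight
$5/2$ to the vertices of degree $5$, and weight $\max\{7-d_k,7/2\}$ to each other vertex $k$.
Then (C1) and (C2) hold. By $(*)$, (C3) can only fail at a pair $ab$ with $d_a=d_b=5$ and
$t_{ab}=2$. For such a pair, $(*)$ shows that the other four vertices have degree at most $4$,
whereas one of them has degree $5$. So (C3) holds too.

\medskip

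In every case $K$ has a certificate, contrary to Lemma \ref{avg}. Therefore a $3$-graph with
an uncovered vertex has $\delta_2(H) \le 4(n-1)/5$. \qed

\section{Future directions}

When $n \equiv 1$ mod $15$, Theorem \ref{cover} leaves two possible values for
$c_2(n,K^3_5)$. It would be interesting to decide between them and to describe the extremal
$3$-graphs. Our argument shows that an uncovered vertex with a $6$-clique in its link forces
(\ref{big}) to fail, but several of the certificates have no slack. So a stability theorem
would need a closer look at these cases.

The main question that remains is the tiling threshold. By Theorem \ref{tile} and \cite{LM},
it lies asymptotically between $5n/6$ and $6n/7$. We conjecture that the lower value is
correct. The obstruction in section 2 replaces an uncovered vertex by a set of copies that
spans no edges, and Theorem \ref{cover} shows that a better covering construction is not
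available for this purpose. To prove the conjecture one would also have to exclude
divisibility obstructions in which all the classes are large, and to find an almost perfect
tiling at the same codegree.

\end{document}
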